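\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

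\title[An infinite mass limit for the Coulomb gas]{The finite-size correction of the two-component Coulomb gas as an infinite mass limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coulomb gas, Dirac operator, infinite mass limit, Cauchy transform, Szeg\H o projection}

\begin{document}

\begin{abstract}
The planar two-component Coulomb gas at inverse temperature $\beta=2$ is confined by an insulating wall to a smooth bounded open set $\Omega$ of arbitrary shape and topology. Its grand partition function is the determinant of a Dirac operator with mass $m$ in $\Omega$ and no mass outside. We expand the logarithm of this determinant as $m\to+\infty$, with an error $O(1/m)$. The coefficient of $\log m$ is $-\chi(\Omega)/6$, as conjectured by Jancovici, Manificat and Pisani in 1994. For a Jordan domain we also compute the constant term, which is a Dirichlet energy of the exterior conformal map. The proof squares the operator and replaces the massive region by a one dimensional optimization problem in the normal direction.
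\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
We study a neutral gas of positive and negative unit charges in the plane, interacting through the logarithmic potential and kept in a container $L\Omega$. Jancovici, Manificat and Pisani \cite{JMP}, following an observation of Forrester \cite{For}, conjectured that the partition function of a conducting Coulomb system satisfies
\begin{equation}\label{eq:JMP}
-\log Z=AL^2+BL+\frac{\chi(\Omega)}{6}\log L+O(1)\,,\qquad L\to+\infty\,,
\end{equation}
where $\chi(\Omega)$ is the Euler characteristic. The logarithmic term should depend neither on the shape of the container nor on the model. It is the opposite of the corresponding term for a massless free field \cite{CP}.

At inverse temperature $\beta=2$, the two-component gas is a free Dirac field whose mass is proportional to the fugacity. This is due to Gaudin \cite{Gau} and to Cornu and Jancovici \cite{CJ}, and rigorous forms of the correspondence are given in \cite{BW,PVW}. In \cite{JMP}, the expansion \eqref{eq:JMP} is checked in rotationally symmetric geometries by separating variables. It was later studied for ideally conducting walls \cite{JT}, for ideally dielectric walls \cite{JS}, and in the Debye--H\"uckel approximation \cite{TT}. With an ordinary wall the electric field leaves the container, and the boundary condition is nonlocal. We know of no proof of \eqref{eq:JMP} in this case for a container without rotational symmetry, and of no formula for the constant term as a function of the shape. For one-component gases, such constants were predicted in \cite{ZW}, and Johansson and Viklund \cite{JV} obtained one for a gas in a Jordan domain.

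We prove \eqref{eq:JMP} for the two-component gas at $\beta=2$ in every smooth container. The starting point is that a large container amounts to a large mass. Infinite mass limits of Dirac operators have been studied for eigenvalues and resolvents, see \cite{SV,ALMR,BCLS,BKMP}. We take our method from Arrizabalaga, Le Treust, Mas and Raymond \cite{ALMR}. They square the operator, minimize the energy of the massive region for a given trace, and expand the minimum in tubular coordinates. A determinant involves all boundary frequencies, including those of order $m$, so we need such an expansion uniformly in the frequency.

\subsection{The gas and the Dirac operator with large mass}
Throughout, $\Omega\subset\C$ is a bounded open set with $C^\infty$ boundary $\Gamma$, and $\Omega'=\C\setminus\overline\Omega$. Neither set is assumed to be connected.

\begin{notation}\label{not:geom}
The components of $\Gamma$ are $\Gamma_1,\dots,\Gamma_b$, their lengths are $\ell_1,\dots,\ell_b$, and $|\Gamma|=\sum_i\ell_i$. We write $\chi=\chi(\Omega)$, so that $p=(b-\chi)/2$ is the number of bounded components of $\Omega'$. The curvature $\kappa$ is positive when $\Omega$ is a disc, and $\int_\Gamma\kappa=2\pi\chi$. We orient $\Gamma$ so that $\Omega'$ lies on its left, denote the arclength by $s$, and set
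\[
D=-i\pa_s\,,\qquad \omega=(D^2+m^2)^{1/2}\,.
\]
The exponentials on the curves $\Gamma_i$ form an orthonormal basis $(e_j)$ of $L^2(\Gamma)$. We write $De_j=\xi_je_j$ and $\omega e_j=\omega_je_j$. The trace norm is $\|\cdot\|_1$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\gE$ is Euler's constant.
\end{notation}

At $\beta=2$, opposite charges collapse unless a short-distance cutoff is imposed. We use that of \cite{Gau}. Positive charges occupy sites of $X_\delta=\Omega\cap\delta\Z^2$, and negative charges occupy sites of $Y_\delta=\Omega\cap\delta(\Z^2+(\frac12,\frac12))$. The grand partition function with fugacity $\mathfrak z$ is
\[
\Xi_\delta=\sum_{\substack{X\subset X_\delta,\ Y\subset Y_\delta\\ \#X=\#Y}}(\mathfrak z\delta^2)^{2\#X}\,
\frac{\prod_{\{x,x'\}\subset X}|x-x'|^2\,\prod_{\{y,y'\}\subset Y}|y-y'|^2}{\prod_{x\in X,\,y\in Y}|x-y|^2}\,.
\]
Its continuum limit involves the Cauchy transform on $L^2(\Omega)$,
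\[
\cC f(x)=\frac1\pi\int_\Omega\frac{f(y)}{x-y}\dx y\,,\qquad T=\tfrac14\,\cC\cC^*\,.
\]
The operator $T$ is Hilbert--Schmidt but not trace class. For $x\in\Omega$ and $0<d\leq\dist(x,\Gamma)$, put
\begin{equation}\label{eq:r}
r(x)=\frac{\log d}{2\pi}+\frac1{4\pi^2}\int_{\Omega\setminus B(x,d)}\frac{\dx y}{|x-y|^2}\,.
\end{equation}
This does not depend on $d$, and $|r(x)|\leq C(1+|\log\dist(x,\Gamma)|)$.

\begin{definition}\label{def:Z}
For $m>0$, the renormalized partition function is
\[
Z(\Omega,m)={\det}_2(1+m^2T)\,\exp\Big(m^2\int_\Omega r\Big)\,,
\]
where $\det_2(1+K)=\det\big((1+K)e^{-K}\big)$, see \cite{Sim}.
\end{definition}

\begin{proposition}\label{prop:lattice}
There is an absolute constant $c_*$ such that, with $m=2\pi\mathfrak z$,
\[
\lim_{\delta\to0}\Big(\log\Xi_\delta-\frac{m^2|\Omega|}{2\pi}\big(\log\delta^{-1}+c_*\big)\Big)=\log Z(\Omega,m)\,.
\]
\end{proposition}

The subtracted term is proportional to the area, so it only shifts the pressure. Formally, $Z(\Omega,m)=\det(H_m)/\det(H_0)$, where
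\[
H_m=\begin{pmatrix}m\mathbf 1_\Omega&-2i\pa\\-2i\bar\pa&-m\mathbf 1_\Omega\end{pmatrix}.
\]
In the language of \cite{ALMR}, the container is the massive region and $\Omega'$ is the bag.

\subsection{The squared operator, heuristics, and results}

\subsubsection{The quadratic form}
For $v\in L^2(\Gamma)$, let $\cK v$ be the boundary value from $\Omega'$ of the Cauchy integral $\frac1{2\pi i}\int_\Gamma\frac{v(y)}{y-x}\dx y$. The operator $\cK$ is a bounded idempotent. Its range $\cH$ is the Hardy space of the functions holomorphic in $\Omega'$ and vanishing at infinity. The orthogonal projection $P$ onto $\cH$ is the Szeg\H o projection.

\begin{lemma}\label{lem:form}
We have $T=A^{-1}$, where $A$ is the operator in $L^2(\Omega)$ associated with the form
\[
q(u)=\|\nabla u\|^2_{L^2(\Omega)}+\langle u,Du\rangle_\Gamma\,,\qquad u\in H^1(\Omega),\quad u|_\Gamma\in\cH\,.
\]
The boundary term is nonnegative. The form domain is $\Ran\cC$, and $q(\cC f)=4\|f\|^2$.
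\end{lemma}

\begin{proof}
Let $u\in H^1(\Omega)$. By the Cauchy--Pompeiu formula, $\cC(\bar\pa u)-u$ is the Cauchy integral of $u|_\Gamma$ in $\Omega$, and this vanishes exactly when $u|_\Gamma\in\cH$. Since $\bar\pa\cC f=f$, the form domain is $\Ran\cC$.

Now view $U=\cC f$ as a function on $\C$. Plancherel's theorem gives $\|\nabla U\|^2_{L^2(\C)}=4\|f\|^2$. As $U$ is holomorphic in $\Omega'$ and $O(1/|x|)$ at infinity, Green's formula gives $\|\nabla U\|^2_{L^2(\Omega')}=\langle U,DU\rangle_\Gamma$. Hence $q(\cC f)=4\|f\|^2$. By polarization, $q(Tg,\cC f)=\langle g,\cC f\rangle$ for all $f,g\in L^2(\Omega)$, which means that $T=A^{-1}$.
\end{proof}

As in \cite{ALMR}, we minimize the energy of the massive region with a prescribed trace. For $m\geq0$ and $v\in H^{1/2}(\Gamma)$, let
\begin{equation}\label{eq:opt}
\langle v,\Lambda_mv\rangle=\min\{\cQ_m(u):u|_\Gamma=v\}\,,\qquad \cQ_m(u)=\|\nabla u\|^2_{L^2(\Omega)}+m^2\|u\|^2_{L^2(\Omega)}\,,
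\end{equation}
and call $E_mv$ the minimizer. Set
\[
N_m=P(D+\Lambda_m)P\quad\text{on }\cH\,.
\]
The form of $N_m$ is $q(E_mv)+m^2\|E_mv\|^2$. By Lemma \ref{lem:form}, it is equivalent to $\|v\|^2_{H^{1/2}(\Gamma)}$ for every fixed $m\geq0$.

\subsubsection{Heuristics}
The determinant of $A+m^2$ should be the product of the determinant of the Dirichlet operator $-\Delta+m^2$ and that of $N_m$. The logarithm of the first factor contains $\frac\chi3\log m$. In the second one, $\Lambda_m$ is close to $\omega$, and $\cH$ is close to the span of the positive frequencies together with $p$ additional modes. By Stirling's formula, each boundary curve contributes $-\frac12\log m$, while each additional mode contributes $\log m$. The total coefficient is
\[
\frac\chi3-\frac b2+p=-\frac\chi6\,.
\]

\subsubsection{Main results}

\begin{theorem}\label{thm:main}
There is a real number $F(\Omega)$, given by \eqref{eq:F} below, such that, as $m\to+\infty$,
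\begin{multline*}
\log Z(\Omega,m)=\frac{m^2|\Omega|}{2\pi}\Big(\log\frac2m+\frac12-\gE\Big)-m|\Gamma|\Big(\frac14-\frac1{2\pi}\Big)\\
-\frac{\chi(\Omega)}6\log m+F(\Omega)+O\Big(\frac1m\Big)\,.
\end{multline*}
\end{theorem}

\begin{theorem}\label{thm:jordan}
Assume that $\Omega$ is a Jordan domain. Let $g$ map $\{|\zeta|>1\}$ conformally onto $\Omega'$, with $g(\infty)=\infty$ and $g'(\infty)=\capa(\Omega)>0$. Then
\[
F(\Omega)=\frac1{24\pi}\int_{|\zeta|>1}\Big|\frac{g''}{g'}\Big|^2-\frac16\log\capa(\Omega)+\frac5{12}-\frac{\log2}3+2\zeta_{\mathrm R}'(-1)\,,
\]
where $\zeta_{\mathrm R}$ is the Riemann zeta function.
\end{theorem}

\begin{remark}
Definition \ref{def:Z} gives $\log Z(L\Omega,m)=\log Z(\Omega,Lm)+\frac{m^2L^2|\Omega|}{2\pi}\log L$. Therefore, at fixed $m$ and as $L\to+\infty$,
\begin{multline*}
-\log Z(L\Omega,m)=-L^2\,\frac{m^2|\Omega|}{2\pi}\Big(\log\frac2m+\frac12-\gE\Big)+Lm|\Gamma|\Big(\frac14-\frac1{2\pi}\Big)\\
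+\frac{\chi(\Omega)}6\log(Lm)-F(\Omega)+O\Big(\frac1L\Big)\,.
\end{multline*}
This is \eqref{eq:JMP}, with the surface tension found for a straight wall in \cite{CJ}. The cutoff is removed before the container is dilated. We do not treat other temperatures or containers with corners.
\end{remark}

\begin{remark}
The constant in Theorem \ref{thm:jordan} involves only the conformal map of the massless region, whereas the Loewner energy appearing in \cite{JV} involves both sides of $\Gamma$. Among Jordan domains of given capacity, $F$ is minimized by discs and only by them.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:opt} expands the minimum in \eqref{eq:opt}, and Section \ref{sec:det} deduces the asymptotics of the determinant of $N_m$. Theorems \ref{thm:main} and \ref{thm:jordan} are proved in Section \ref{sec:proof}, and Proposition \ref{prop:lattice} in Appendix \ref{sec:lattice}.

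\section{About the optimization problem in the massive region}\label{sec:opt}
The first two terms below are the familiar terms of the symbol of the Dirichlet-to-Neumann map. We obtain them, together with the remainder estimate that we need, by the variational argument of \cite[Section 2]{ALMR}.

\begin{proposition}\label{prop:opt}
There is $C>0$ such that, for all $m\geq1$, we have $\Lambda_m=\omega+V_m+R_m$ as forms on $H^{1/2}(\Gamma)$, where:
\begin{enumerate}[\rm (i)]
\item $\|V_m\|\leq C$ and $\|\omega^{-1/2}V_m\omega^{-1/2}\|_1\leq C$;
\item $\langle e_j,V_me_j\rangle=-\kappa_i\,m^2/(2\omega_j^2)$, where $\kappa_i$ is the mean of $\kappa$ on the curve $\Gamma_i$ carrying $e_j$;
\item $|\langle v,R_mv\rangle|\leq C\|\omega^{-1/2}v\|^2$.
\end{enumerate}
\end{proposition}

\subsection{Tubular coordinates}
Let $t$ be the distance to $\Gamma$ in $\Omega$. For $t_0$ small, $(s,t)\in\Gamma\times(0,t_0)$ are coordinates with Jacobian $a=1-\kappa t$. For $u$ supported in this collar,
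\[
\cQ_m(u)=\iint\Big(a\big(|\pa_tu|^2+m^2|u|^2\big)+a^{-1}|\pa_su|^2\Big)\dx s\dx t\,.
\]
Write $e(u)=|\pa_tu|^2+|\pa_su|^2+m^2|u|^2$. The first two terms of the expansion in $t$ define the following forms on $\Gamma\times(0,+\infty)$:
\[
\cQ^0(u)=\iint e(u)\dx s\dx t\,,\qquad \cQ^1(u)=\iint\kappa t\,\big(|\pa_su|^2-|\pa_tu|^2-m^2|u|^2\big)\dx s\dx t\,.
\]

\subsection{One dimensional optimization problems}
Minimizing $\cQ^0$ with trace $v=\sum v_je_j$ amounts to minimizing $\int_0^\infty(|h'|^2+\omega_j^2|h|^2)\dx t$ with $h(0)=v_j$, for each $j$. The minimizer is $w=\sum v_je^{-t\omega_j}e_j$, and
\begin{equation}\label{eq:moments}
\cQ^0(w)=\langle v,\omega v\rangle\,,\qquad J:=\iint t^2e(w)\dx s\dx t=\tfrac12\|\omega^{-1/2}v\|^2\,.
\end{equation}
Define $V_m$ by $\langle v,V_mv\rangle=\cQ^1(w)$. Its matrix is
\[
(V_m)_{jk}=\langle e_j,\kappa e_k\rangle\,\frac{\xi_j\xi_k-\omega_j\omega_k-m^2}{(\omega_j+\omega_k)^2}\,,
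\]
which gives (ii). We also have
\[
\omega_j\omega_k-\xi_j\xi_k=m^2+\tfrac12\big((\xi_j-\xi_k)^2-(\omega_j-\omega_k)^2\big)\,,\qquad|\omega_j-\omega_k|\leq|\xi_j-\xi_k|\,.
\]
Since $\kappa$ is smooth and $m\geq1$, it follows that
\[
|(V_m)_{jk}|\leq\frac{C}{1+(\xi_j-\xi_k)^2}\,\frac{m^2}{\omega_j\omega_k}\,.
\]
Schur's test bounds $\|V_m\|$. The trace norm of $\omega^{-1/2}V_m\omega^{-1/2}$ is at most the sum of the moduli of its entries, hence at most $C\sum_jm^2\omega_j^{-3}\leq C$. This proves (i).

\subsection{End of the proof of Proposition \ref{prop:opt}}
Let $\eta(t)$ be a smooth cutoff, equal to $1$ on $[0,t_0/2]$ and supported in $[0,t_0)$. The integrands of $\cQ_m(\eta w)$ and $\cQ^0(w)+\cQ^1(w)$ differ by at most $Ct^2e(w)$. For $t\leq t_0/2$ this is Taylor's formula. For $t\geq t_0/2$, each integrand satisfies this bound separately, because $m\geq1$. Thus
\begin{equation}\label{eq:trial}
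|\cQ_m(\eta w)-\langle v,(\omega+V_m)v\rangle|\leq CJ\,.
\end{equation}

Put $\phi=\eta w-E_mv\in H^1_0(\Omega)$. The Euler--Lagrange equation of \eqref{eq:opt} gives
\[
\cQ_m(\eta w)=\langle v,\Lambda_mv\rangle+\cQ_m(\phi)\,,\qquad\cQ_m(\phi)=\cQ_m(\eta w,\phi)\,,
\]
and that of the flat problem gives $\cQ^0(w,\eta\phi)=0$. The integrands of $\cQ_m(\eta w,\phi)$ and $\cQ^0(w,\eta\phi)$ differ by at most $Ct\,e(w)^{1/2}e(\phi)^{1/2}$. Hence $\cQ_m(\phi)\leq CJ^{1/2}\cQ_m(\phi)^{1/2}$, that is, $\cQ_m(\phi)\leq CJ$. With \eqref{eq:moments} and \eqref{eq:trial}, this proves (iii).\qed

\section{A determinant on the boundary}\label{sec:det}

\begin{notation}
Let $B$ and $B'$ be positive definite operators with the same form domain. If $B'^{-1/2}BB'^{-1/2}-1$ is trace class, we write $\det(B:B')=\det(B'^{-1/2}BB'^{-1/2})$. This relation between operators is an equivalence, and $\det(B:B'')=\det(B:B')\det(B':B'')$. An operator on $\Gamma$ is called \emph{smoothing} if its kernel is $C^\infty$.
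\end{notation}

\begin{proposition}\label{prop:det}
There is a positive definite operator $N_*$ on $\cH$, independent of $m$, such that $\det(N_m:N_*)$ is defined for $m\geq1$ and
\[
\log\det(N_m:N_*)=\frac{m|\Gamma|}{2\pi}-\frac\chi2\log(2m)-\frac12\sum_{i=1}^b\log\frac{\ell_i}2+O\Big(\frac1m\Big)\,.
\]
\end{proposition}

\subsection{Preliminaries: the Szeg\H o projection}
Let $\Pi$ be the orthogonal projection onto the span of the $e_j$ with $\xi_j>0$. Let $P_0$ be the sum of $\Pi$ and of the projection onto $p$ of the $b$ vectors $e_j$ with $\xi_j=0$, chosen arbitrarily. The next lemma combines arguments of Kerzman and Stein \cite{KS} and of Avron, Seiler and Simon \cite{ASS}.

\begin{lemma}\label{lem:W}
There is a unitary operator $W$ on $L^2(\Gamma)$ such that $W-1$ is smoothing and $P=WP_0W^*$.
\end{lemma}

\begin{proof}
Let $x(s)$ parametrize $\Gamma$. The kernel of $\cK$, and that of $\Pi$ on $\Gamma_i$, are
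\begin{equation}\label{eq:kernels}
\frac12\delta(s-s')+\frac1{2\pi i}\frac{x'(s')}{x(s')-x(s)}\,,\qquad
\frac12\delta(s-s')-\frac1{2\ell_i}+\frac{i}{2\ell_i}\cot\frac{\pi(s-s')}{\ell_i}\,,
\end{equation}
in the principal value sense. Their difference is smooth. Since $x''=-i\kappa x'$, its value on the diagonal is $-\frac\kappa{4\pi}+\frac1{2\ell_i}$. Therefore $\tr(\cK-\Pi)=(b-\chi)/2=p$.

From $P\cK=\cK$ and $\cK P=P$ we get $P=\cK(1+\cK-\cK^*)^{-1}$ and $(P-\cK)^2=0$. As $\cK-\cK^*$ is smoothing and skew-adjoint, $P-\cK$ is smoothing. It is nilpotent, so its trace is zero. Hence $P-P_0$ is smoothing and has trace zero. By \cite{ASS}, this trace is the difference between the dimensions of $\Ran P\cap\ker P_0$ and $\ker P\cap\Ran P_0$. These two spaces thus have the same finite dimension. They consist of eigenfunctions of $P-P_0$ with eigenvalues $\pm1$, which are smooth.

The operator $U_0=PP_0+(1-P)(1-P_0)$ equals $1$ plus a smoothing operator. It satisfies $U_0P_0=PU_0$ and $U_0^*U_0=U_0U_0^*=1-(P-P_0)^2$, so its kernel and cokernel are the sum of the two spaces above. Add to $U_0$ a finite rank partial isometry exchanging these spaces. The result $U$ is invertible and satisfies $UP_0=PU$. We take $W=U(U^*U)^{-1/2}$.
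\end{proof}

On $\Ran P_0$, define two diagonal operators. The first is $\Phi_m=D+\omega$, which satisfies $m\leq\omega\leq\Phi_m\leq2\omega$. The second, $\Phi_*$, equals $2D$ on $\Ran\Pi$ and $1$ on the $p$ remaining modes. We set $N_*=W\Phi_*W^*$.

\subsection{Comparison with the diagonal operator}

\begin{lemma}\label{lem:compare}
We have $\log\det(W^*N_mW:\Phi_m)=-\frac\chi2\log2+O(1/m)$.
\end{lemma}

\begin{proof}
Put $Y=D+\omega-m+V_m$. By Proposition \ref{prop:opt},
\[
W^*N_mW-\Phi_m=P_0\big(V_m+(W^*YW-Y)+W^*R_mW\big)P_0\,.
\]
We multiply on both sides by $\Phi_m^{-1/2}$ and examine the three terms.

Since $0\leq\omega-m\leq|D|$, $\|V_m\|\leq C$, and $W-1$ is smoothing, we have $\|W^*YW-Y\|_1\leq C$. The second term is therefore $O(1/m)$ in trace norm. So is the third one, since Proposition \ref{prop:opt}(iii) bounds its trace norm by
\[
C\|\omega^{-1/2}W\Phi_m^{-1/2}P_0\|_2^2\leq C\sum_j\omega_j^{-2}+Cm^{-2}\|W-1\|_2^2\leq\frac Cm\,.
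\]

The first term is $K=\Phi_m^{-1/2}P_0V_mP_0\Phi_m^{-1/2}$. By Proposition \ref{prop:opt}(i), $\|K\|\leq C/m$ and $\|K\|_1\leq C$, whence $\|K\|_2^2\leq C/m$. The logarithm of the determinant is thus $\tr K+O(1/m)$. Finally, Proposition \ref{prop:opt}(ii) expresses $\tr K$ through Riemann sums of a monotone function, with mesh $2\pi/(m\ell_i)$ on $\Gamma_i$:
\[
\tr K=-\sum_{i=1}^b\frac{\kappa_i\ell_i}{4\pi}\int_0^\infty\frac{\dx\xi}{(1+\xi^2)(\xi+\sqrt{1+\xi^2})}+O\Big(\frac1m\Big)\,.
\]
The integrand is the derivative of $\operatorname{arsinh}\xi-\frac12\log(1+\xi^2)$, so the integral equals $\log2$. It remains to use $\sum_i\kappa_i\ell_i=2\pi\chi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
With $x_i=m\ell_i/2\pi$, we have
\[
\log\det(\Phi_m:\Phi_*)=p\log m+\sum_{i=1}^b\sum_{n\geq1}\Big(\operatorname{arsinh}\frac n{x_i}-\log\frac{2n}{x_i}\Big)\,.
\]
The formulas of Euler--Maclaurin and Stirling give, uniformly in $N$,
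\begin{align*}
\sum_{n=1}^N\operatorname{arsinh}\frac nx&=\Big(N+\frac12\Big)\operatorname{arsinh}\frac Nx-\sqrt{N^2+x^2}+x+O\Big(\frac1x\Big)\,,\\
\sum_{n=1}^N\log\frac{2n}x&=N\log\frac{2N}x-N+\frac12\log(2\pi N)+O\Big(\frac1N\Big)\,.
\end{align*}
Letting $N\to+\infty$, the $i$-th series equals $x_i-\frac12\log(\pi x_i)+O(1/m)$. Since $p-b/2=-\chi/2$,
\[
\log\det(\Phi_m:\Phi_*)=\frac{m|\Gamma|}{2\pi}-\frac\chi2\log m-\frac12\sum_{i=1}^b\log\frac{\ell_i}2+O\Big(\frac1m\Big)\,.
\]
Adding the expansion of Lemma \ref{lem:compare} completes the proof.\qed

\section{Proof of the main theorems}\label{sec:proof}
Let $A_{\mathrm D}$ be the Dirichlet Laplacian in $\Omega$, let $T_{\mathrm D}=A_{\mathrm D}^{-1}$, and let $\det A_{\mathrm D}$ be the zeta-regularized determinant. The kernel of $T_{\mathrm D}$ is $-\frac1{2\pi}\log|x-x'|$ plus a smooth function on $\Omega\times\Omega$. We call $r_{\mathrm D}$ the restriction of this function to the diagonal. In this section $\mu=m^2$.

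\subsection{The Dirichlet factor}
Set $Z_{\mathrm D}(m)=\det_2(1+\mu T_{\mathrm D})\exp(\mu\int_\Omega r_{\mathrm D})$.

\begin{lemma}\label{lem:dirichlet}
The function $r_{\mathrm D}$ is integrable, and
\[
\log Z_{\mathrm D}(m)=\frac{m^2|\Omega|}{2\pi}\Big(\log\frac2m+\frac12-\gE\Big)-\frac{m|\Gamma|}4+\frac\chi3\log m-\log\det A_{\mathrm D}+O\Big(\frac1m\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $h_t$ be the Dirichlet heat kernel and $\Theta(t)=\tr e^{-tA_{\mathrm D}}$. By \cite{MS},
\[
\Theta(t)=\frac{a_0}t-\frac{a_1}{\sqrt t}+\frac\chi6+O(\sqrt t)\,,\qquad a_0=\frac{|\Omega|}{4\pi}\,,\quad a_1=\frac{|\Gamma|}{8\sqrt\pi}\,.
\]
As $d\to0$, we have $\int_0^\eps e^{-d^2/4t}\frac{\dx t}{4\pi t}=-\frac{\log d}{2\pi}+\frac{\log4\eps-\gE}{4\pi}+o(1)$. Hence, for every $\eps>0$,
\[
r_{\mathrm D}(x)=\int_\eps^\infty h_t(x,x)\dx t+\frac{\log4\eps-\gE}{4\pi}-\int_0^\eps\Big(\frac1{4\pi t}-h_t(x,x)\Big)\dx t\,.
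\]
The last term is nonnegative and its integral over $\Omega$ is $O(\sqrt\eps)$, so $r_{\mathrm D}$ is integrable. Moreover $\log\det_2(1+\mu T_{\mathrm D})=\int_0^\infty(1-e^{-\mu t}-\mu t)\Theta(t)\frac{\dx t}t$. It follows that
\begin{equation}\label{eq:ZD}
\log Z_{\mathrm D}(m)=\lim_{\eps\to0}\Big(\int_\eps^\infty(1-e^{-\mu t})\Theta(t)\frac{\dx t}t+\mu a_0(\log4\eps-\gE)\Big)\,.
\end{equation}
The definition of $\det A_{\mathrm D}$ and the expansion of $\Theta$ give, up to terms that vanish as $\eps\to0$,
\begin{align*}
\int_\eps^\infty\Theta\,\frac{\dx t}t&=\frac{a_0}\eps-\frac{2a_1}{\sqrt\eps}-\frac\chi6(\gE+\log\eps)-\log\det A_{\mathrm D}\,,\\
\int_\eps^\infty e^{-\mu t}\Theta\,\frac{\dx t}t&=\frac{a_0}\eps+\mu a_0(\log\mu\eps+\gE-1)-\frac{2a_1}{\sqrt\eps}+2a_1\sqrt{\pi\mu}\\
&\qquad-\frac\chi6(\gE+\log\mu\eps)+O(\mu^{-1/2})\,,
\end{align*}
where the last error is uniform in $\eps$. We insert these two formulas in \eqref{eq:ZD}.
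\end{proof}

\subsection{Factorization of the partition function}
The following identity is of the type introduced by Forman \cite{Form} and by Burghelea, Friedlander and Kappeler \cite{BFK}.

\begin{lemma}\label{lem:factor}
For every $m>0$, we have $Z(\Omega,m)=Z_{\mathrm D}(m)\det(N_m:N_0)$.
\end{lemma}

\begin{proof}
Here $E_m$ is restricted to $\cH\cap H^{1/2}(\Gamma)$. The domain of $q$ is the direct sum of $H^1_0(\Omega)$ and $\Ran E_m$, and this sum is orthogonal for $q+\mu$. Hence, for $m\geq0$,
\begin{equation}\label{eq:krein}
(A+\mu)^{-1}=(A_{\mathrm D}+\mu)^{-1}+E_mN_m^{-1}E_m^*\,.
\end{equation}
In particular $T-T_{\mathrm D}=E_0N_0^{-1}E_0^*\geq0$. The kernel of $T$ is
\[
T(x,x')=\frac1{4\pi^2}\int_\Omega\frac{\dx y}{(x-y)(\overline{x'}-\overline y)}\,.
\]
If $x'\in B(x,d)\subset\Omega$, integration in polar coordinates shows that $B(x,d)$ contributes exactly $\frac1{2\pi}\log\frac d{|x-x'|}$. So $T-T_{\mathrm D}$ has a continuous kernel on $\Omega\times\Omega$, equal to $r-r_{\mathrm D}$ on the diagonal. By Mercer's theorem, it is trace class and
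\begin{equation}\label{eq:mercer}
\tr(T-T_{\mathrm D})=\int_\Omega(r-r_{\mathrm D})\,.
\end{equation}

Thus $E_0N_0^{-1/2}$ is Hilbert--Schmidt. So is $E_mN_0^{-1/2}$, continuously in $\mu$, because $E_m=(1-\mu(A_{\mathrm D}+\mu)^{-1})E_0$. Green's formula gives $N_m-N_{m'}=(m^2-m'^2)E_{m'}^*E_m$. Consequently $\det(N_m:N_0)$ is defined, and
\[
\pa_\mu\log\det(N_m:N_0)=\tr(E_mN_m^{-1}E_m^*)\,.
\]
On the other hand, $\pa_\mu\log\det_2(1+\mu T)=\tr((A+\mu)^{-1}-T)$, and similarly for $T_{\mathrm D}$. By \eqref{eq:krein} and \eqref{eq:mercer}, the two sides of the claimed identity have the same logarithmic derivative. Both equal $1$ at $\mu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We write $\det(N_m:N_0)=\det(N_m:N_*)/\det(N_0:N_*)$ in Lemma \ref{lem:factor}, and apply Lemma \ref{lem:dirichlet} and Proposition \ref{prop:det}. This gives the announced expansion, with
\begin{equation}\label{eq:F}
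F(\Omega)=-\log\det A_{\mathrm D}-\log\det(N_0:N_*)-\frac12\sum_{i=1}^b\log\frac{\ell_i}2-\frac\chi2\log2\,.
\end{equation}
\qed

\subsection{The constant term for a Jordan domain}
Now $b=\chi=1$, $p=0$ and $P_0=\Pi$. Let $f$ map the unit disc conformally onto $\Omega$, and set
\[
I_f=\int_{|\zeta|<1}\Big|\frac{f''}{f'}\Big|^2\,,\qquad I_g=\int_{|\zeta|>1}\Big|\frac{g''}{g'}\Big|^2\,.
\]
The Grunsky matrix $G=(\sqrt{kn}\,b_{kn})_{k,n\geq1}$ is defined by
\[
\log\frac{g(\zeta)-g(\zeta')}{\zeta-\zeta'}=\log\capa(\Omega)-\sum_{k,n\geq1}b_{kn}\zeta^{-k}\zeta'^{-n}\,.
\]
We use two known identities. The first is the Polyakov--Alvarez formula \cite{Alv,OPS}, combined with Weisberger's value for the unit disc \cite{Wei}:
\begin{equation}\label{eq:PA}
-\log\det A_{\mathrm D}=\frac{I_f}{12\pi}+\frac13\log|f'(0)|+\frac5{12}+\frac{\log\pi}2+\frac{\log2}6+2\zeta_{\mathrm R}'(-1)\,.
\end{equation}
The second is due to Takhtajan and Teo \cite{TaTe}, see also \cite{Wan}:
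\begin{equation}\label{eq:TT}
\log\det(1-GG^*)=-\frac{I_f+I_g}{12\pi}-\frac13\log\frac{|f'(0)|}{\capa(\Omega)}\,.
\end{equation}
Let $B=PDP$, acting on $\cH$. We split
\begin{equation}\label{eq:split}
-\log\det(N_0:N_*)=-\log\det(N_0:2B)+S\,,\qquad S=-\log\det(2B:N_*)\,.
\end{equation}

\subsubsection{The Grunsky determinant}

\begin{lemma}\label{lem:grunsky}
We have $\det(N_0:2B)=\det(1-GG^*)^{-1}$.
\end{lemma}

\begin{proof}
The Faber polynomials $F_k$ satisfy (see \cite{Pom})
\[
\frac1{g(\zeta)-x}=\sum_{k\geq1}\frac{F_k'(x)}k\zeta^{-k}\,,\qquad F_k(g(\zeta))=\zeta^k+k\sum_{n\geq1}b_{kn}\zeta^{-n}\,.
\]
By the second formula and Stokes' theorem, the functions $\varphi_k=F_k'/\sqrt{\pi k}$ satisfy $\int_\Omega\varphi_k\overline{\varphi_l}=(1-GG^*)_{kl}$.

For $v\in\cH\cap H^{1/2}(\Gamma)$, write $v\circ g=\sum_k(\pi k)^{-1/2}y_k\zeta^{-k}$. Then $\langle v,2Bv\rangle=4\|y\|^2$. By the first formula, $\cC h$ has trace $v$ if and only if $\int_\Omega h\varphi_k=y_k$ for all $k$. Lemma \ref{lem:form} shows that $\langle v,N_0v\rangle$ is the minimum of $4\|h\|^2$ under these constraints. This minimum is $4\langle y,(1-GG^*)^{-1}y\rangle$.
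\end{proof}

\subsubsection{The change of parametrization}
The next lemma adapts Polyakov's variation of the heat trace to the Hardy space.

\begin{lemma}\label{lem:S}
We have $\displaystyle S=\frac{I_g}{8\pi}-\frac12\log\capa(\Omega)+\frac12\log\frac{|\Gamma|}{2\pi}$.
\end{lemma}

\begin{proof}
Parametrize $\Gamma$ by $g(e^{-i\theta})$. Then $\cH$ is the closed span of the $e^{in\theta}$, $n\geq1$, and $\dx s=e^{\varphi}\dx\theta$, where $\varphi=\log|g'(e^{-i\theta})|=\sum_{k\in\Z}c_ke^{ik\theta}$. The Laurent series of $\log g'$ gives
\begin{equation}\label{eq:ck}
c_0=\log\capa(\Omega)\,,\qquad I_g=4\pi\sum_{k\geq1}k|c_k|^2\,.
\end{equation}
For $\sigma\in[0,1]$, we equip the circle with $\dx s=\rho\dx\theta$, $\rho=e^{\sigma\varphi}$, and call $\ell$ its length. We keep the space $\cH$, and define $D$, $\Pi$, $P$ and $B$ with respect to this measure.

Let $\psi=\operatorname{Im}\sum_{k\geq1}c_ke^{ik\theta}$ and $w=e^{\sigma(\varphi/2+i\psi)}$. The functions $w^{\pm1}$ have only nonnegative frequencies, and $|w|^2=\rho$. Hence the functions $e^{in\theta}/(\sqrt{2\pi}\,w)$, $n\geq1$, form an orthonormal basis of $\cH$, and $P$ has the kernel
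\[
\frac1{2\pi\,w(\theta)\overline{w(\theta')}}\Big(\pi\delta(\theta-\theta')-\frac12+\frac i2\cot\frac{\theta-\theta'}2\Big)\,.
\]
Compare this with \eqref{eq:kernels}, using $\sqrt{\rho(\theta)\rho(\theta')}\,(\theta-\theta')=s-s'+O((s-s')^3)$. We find that $P-\Pi$ is smoothing, uniformly in $\sigma$, and that
\begin{equation}\label{eq:diag}
(P-\Pi)(s,s)=\frac\sigma{2\pi}\pa_s\psi-\frac1{4\pi\rho}+\frac1{2\ell}\,.
\end{equation}
In particular $\tr(P-\Pi)=0$. Set
\[
L_t=e^{-tB}P-e^{-tD}\Pi=\big(e^{-tPDP}-e^{-tD\Pi}\big)+(P-\Pi)\,.
\]
Since $PDP-D\Pi$ is trace class, Duhamel's formula gives $\|L_t-(P-\Pi)\|_1\leq Ct$. Also $\|L_t\|_1$ decays exponentially as $t\to+\infty$, and both bounds are uniform in $\sigma$. We may therefore define
\[
S_\sigma=\int_0^\infty\tr L_t\,\frac{\dx t}t\,.
\]
Clearly $S_0=0$. At $\sigma=1$, the operator $B-\frac12N_*$ is smoothing, so the heat trace formula for the relative determinant gives $S_1=S$.

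The form $\langle v,Dv\rangle=\int\bar v\,(-i\pa_\theta v)\dx\theta$ does not depend on $\sigma$, and the norm depends on $\sigma$ analytically. So the eigenvalues $\lambda$ of $B$ and the normalized eigenfunctions $u$ can be chosen analytic in $\sigma$, and $\pa_\sigma\lambda=-\lambda\int\varphi|u|^2\dx s$. The eigenvalues $2\pi n/\ell$ of $D\Pi$ obey the same formula. It follows that
\[
\pa_\sigma\tr L_t=-t\,\pa_t\tr(\varphi L_t)\,,\qquad\pa_\sigma\int_\eps^\infty\tr L_t\,\frac{\dx t}t=\tr(\varphi L_\eps)\,.
\]
We let $\eps\to0$, uniformly in $\sigma$, and use \eqref{eq:diag}:
\[
\pa_\sigma S_\sigma=\tr\big(\varphi(P-\Pi)\big)=\sigma\sum_{k\geq1}k|c_k|^2-\frac{c_0}2+\frac12\pa_\sigma\log\ell\,.
\]
Integration over $[0,1]$ and \eqref{eq:ck} give the result.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:jordan}}
By \eqref{eq:F}, \eqref{eq:split} and Lemmas \ref{lem:grunsky} and \ref{lem:S},
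\[
F(\Omega)=-\log\det A_{\mathrm D}+\log\det(1-GG^*)+\frac{I_g}{8\pi}-\frac12\log\capa(\Omega)-\frac12\log2\pi\,.
\]
When we insert \eqref{eq:PA} and \eqref{eq:TT}, the terms involving $f$ cancel. The coefficient of $I_g$ becomes $\frac1{8\pi}-\frac1{12\pi}=\frac1{24\pi}$, and that of $\log\capa(\Omega)$ becomes $\frac13-\frac12=-\frac16$. The numerical terms add up to $\frac5{12}-\frac13\log2+2\zeta_{\mathrm R}'(-1)$.\qed

\begin{remark}
The unit disc provides an independent check. There $N_*=N_0$, and the eigenvalues of $N_m$ are $mI_{n-1}(m)/I_n(m)$, $n\geq1$, where $I_n$ is the modified Bessel function. The product telescopes to $\det(N_m:N_0)=I_0(m)$. Its logarithm is $m-\frac12\log(2\pi m)+O(1/m)$, in agreement with Proposition \ref{prop:det}.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:lattice}}\label{sec:lattice}
Attach to each lattice site the square of side $\delta$ centered at it. Let $\cC_\delta$ be the operator on $L^2(\C)$ whose kernel equals $1/(\pi(x-y))$ on the product of the squares attached to $x\in X_\delta$ and $y\in Y_\delta$, and vanishes elsewhere. Put $T_\delta=\frac14\cC_\delta\cC_\delta^*$. Cauchy's determinant and the Cauchy--Binet formula give
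\[
\Xi_\delta=\det(1+m^2T_\delta)={\det}_2(1+m^2T_\delta)\,e^{m^2\tr T_\delta}\,.
\]

The kernel of $\cC_\delta$ converges almost everywhere to that of $\cC$, extended by zero. It is supported in a fixed bounded set and dominated by $C/|x-y|$. So the kernel of $T_\delta$ converges almost everywhere to that of $T$, and is dominated by $C(1+|\log|x-x'||)$. Hence $\|T_\delta-T\|_2\to0$, and $\det_2(1+m^2T_\delta)\to\det_2(1+m^2T)$.

It remains to expand $\tr T_\delta=\frac{\delta^4}{4\pi^2}\sum_{x\in X_\delta}\sum_{y\in Y_\delta}|x-y|^{-2}$. Define $c_*$ by
\[
2\pi c_*=\lim_{R\to+\infty}\Big(\sum_{y\in\Z^2+(\frac12,\frac12),\ |y|<R}|y|^{-2}-2\pi\log R\Big)\,.
\]
Let $x\in X_\delta$ with $d=\dist(x,\Gamma)\geq2\delta$. We compare the sum over $y$ with an integral, square by square. A square at distance $\varrho\geq\delta$ from $x$ gives an error $O(\delta^3/\varrho^3)$. The squares farther than $d$ thus contribute $O(\delta/d)$ to the error, and so do the squares that meet $\Gamma$. With \eqref{eq:r}, we obtain
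\[
\delta^2\sum_{y\in Y_\delta}|x-y|^{-2}=4\pi^2r(x)+2\pi(\log\delta^{-1}+c_*)+O(\delta/d)\,.
\]
There are $O(1/\delta)$ other sites $x$, and for each of them the left-hand side is $O(\log\delta^{-1})$. We now sum over $x$. Since $\delta^2\#X_\delta=|\Omega|+O(\delta)$, and since $r$ is continuous with at most logarithmic growth at $\Gamma$,
\[
\tr T_\delta=\frac{|\Omega|}{2\pi}(\log\delta^{-1}+c_*)+\int_\Omega r+o(1)\,.
\]
This proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem{Alv} O.~Alvarez. Theory of strings with boundaries: fluctuations, topology and quantum geometry. \emph{Nuclear Phys. B}, 216:125--184, 1983.

\bibitem{ALMR} N.~Arrizabalaga, L.~Le~Treust, A.~Mas, and N.~Raymond. The MIT bag model as an infinite mass limit. \emph{J. \'Ec. polytech. Math.}, 6:329--365, 2019.

\bibitem{ASS} J.~Avron, R.~Seiler, and B.~Simon. The index of a pair of projections. \emph{J. Funct. Anal.}, 120:220--237, 1994.

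\bibitem{BCLS} J.-M. Barbaroux, H.~D. Cornean, L.~Le~Treust, and E.~Stockmeyer. Resolvent convergence to Dirac operators on planar domains. arXiv:1810.02957.

\bibitem{BW} R.~Bauerschmidt and C.~Webb. The Coleman correspondence at the free fermion point. arXiv:2010.07096.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado, and K.~Pankrashkin. MIT bag model and infinite mass limit in non-smooth domains. arXiv:2609.08791.

\bibitem{BFK} D.~Burghelea, L.~Friedlander, and T.~Kappeler. Meyer--Vietoris type formula for determinants of elliptic differential operators. \emph{J. Funct. Anal.}, 107:34--65, 1992.

\bibitem{CP} J.~L. Cardy and I.~Peschel. Finite-size dependence of the free energy in two-dimensional critical systems. \emph{Nuclear Phys. B}, 300:377--392, 1988.

\bibitem{CJ} F.~Cornu and B.~Jancovici. The electrical double layer: a solvable model. \emph{J. Chem. Phys.}, 90:2444--2452, 1989.

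\bibitem{Form} R.~Forman. Functional determinants and geometry. \emph{Invent. Math.}, 88:447--493, 1987.

\bibitem{For} P.~J. Forrester. Finite-size corrections to the free energy of Coulomb systems with a periodic boundary condition. \emph{J. Stat. Phys.}, 63:491--504, 1991.

\bibitem{Gau} M.~Gaudin. L'isotherme critique d'un plasma sur r\'eseau ($\beta=2$, $d=2$, $n=2$). \emph{J. Physique}, 46:1027--1042, 1985.

\bibitem{JMP} B.~Jancovici, G.~Manificat, and C.~Pisani. Coulomb systems seen as critical systems: finite-size effects in two dimensions. \emph{J. Stat. Phys.}, 76:307--329, 1994.

\bibitem{JS} B.~Jancovici and L.~\v{S}amaj. Coulomb systems with ideal dielectric boundaries: free fermion point and universality. \emph{J. Stat. Phys.}, 104:753--775, 2001.

\bibitem{JT} B.~Jancovici and G.~T\'ellez. Coulomb systems seen as critical systems: ideal conductor boundaries. \emph{J. Stat. Phys.}, 82:609--632, 1996.

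\bibitem{JV} K.~Johansson and F.~Viklund. Coulomb gas and the Grunsky operator on a Jordan domain with corners. arXiv:2309.00308.

\bibitem{KS} N.~Kerzman and E.~M. Stein. The Cauchy kernel, the Szeg\H o kernel, and the Riemann mapping function. \emph{Math. Ann.}, 236:85--93, 1978.

\bibitem{MS} H.~P. McKean and I.~M. Singer. Curvature and the eigenvalues of the Laplacian. \emph{J. Differential Geom.}, 1:43--69, 1967.

\bibitem{OPS} B.~Osgood, R.~Phillips, and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.}, 80:148--211, 1988.

\bibitem{PVW} S.~C. Park, T.~Virtanen, and C.~Webb. Near-critical Ising, sine-Gordon at the free fermion point, and bosonization. arXiv:2512.11304.

\bibitem{Pom} Ch.~Pommerenke. \emph{Univalent functions}. Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Sim} B.~Simon. \emph{Trace ideals and their applications}. Second edition, Amer. Math. Soc., 2005.

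\bibitem{SV} E.~Stockmeyer and S.~Vugalter. Infinite mass boundary conditions for Dirac operators. \emph{J. Spectr. Theory}, 9:569--600, 2019.

\bibitem{TaTe} L.~A. Takhtajan and L.-P. Teo. Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.}, 183(861), 2006.

\bibitem{TT} A.~Torres and G.~T\'ellez. General considerations on the finite-size corrections for Coulomb systems in the Debye--H\"uckel regime. \emph{J. Stat. Phys.}, 118:735--765, 2005.

\bibitem{Wan} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.}, 218:573--621, 2019.

\bibitem{Wei} W.~I. Weisberger. Conformal invariants for determinants of Laplacians on Riemann surfaces. \emph{Comm. Math. Phys.}, 112:633--638, 1987.

\bibitem{ZW} A.~Zabrodin and P.~Wiegmann. Large-$N$ expansion for the 2D Dyson gas. \emph{J. Phys. A}, 39:8933--8963, 2006.

\end{thebibliography}

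\end{document}
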